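\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}

\title{Eulerian triangular posets: classification and universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We address the problem of classifying Eulerian triangular posets. It can be solved under either of two natural hypotheses, and it becomes universal when both are dropped.
\begin{itemize}
\item We list all factorial functions of Eulerian triangular posets of rank at least $8$ in which no interval is a digon. Up to duality there are three infinite families and exactly one sporadic function.
\item We determine the structure of all strongly connected Eulerian triangular posets. They are the products of regular convex polytopes and regularly tessellated space forms of odd dimension.
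\item The unrestricted problem is equivalent to the classification of all triangular posets. In rank $13$ it contains the existence problem for block designs.
\end{itemize}
\end{abstract}

\section{Introduction}

A graded poset is \emph{triangular} if the number of maximal chains of an interval $[x,y]$ is a function $B(i,j)$ of the ranks $i$ and $j$ of $x$ and $y$. We call $B$ the \emph{factorial function}. These posets go back to Doubilet, Rota and Stanley~\cite{DRS}. They include the binomial posets, for which $B(i,j)$ depends only on $j-i$, and the Sheffer posets, for which this is required when $i>0$. A graded poset is \emph{Eulerian} if each interval with more than one element has equally many elements of even and of odd rank.

Ehrenborg and Readdy~\cite{ER} found the factorial functions of the infinite Eulerian binomial and Sheffer posets. Bidkhori~\cite{Bi} determined the finite Eulerian binomial posets and most factorial functions in the finite Sheffer case. For triangular posets she settled the case in which every interval of rank $3$ is boolean, and she posed the general problem \cite[Sections~5 and~6]{Bi}:
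\begin{quote}
Which functions $B(i,j)$ are factorial functions of Eulerian triangular posets?
\end{quote}
The face lattice of every regular convex polytope is an example. The problem therefore asks how much of Schl\"afli's classification of regular polytopes survives when symmetry is replaced by a count of chains, and convexity by Euler's relation.

\subsection{Our results}

Let $P$ be an Eulerian triangular poset of rank $n$. Its \emph{symbol} is the word $p_1\cdots p_{n-2}$, where $p_i=B(i-1,i+2)/2$. Each $p_i$ is an integer and $p_i\ge2$. We call $P$ \emph{digon-free} if all $p_i\geq3$. This holds for every lattice. It does not exclude disconnected intervals: an interval of rank $3$ may, for instance, consist of two digons.

Let $W$ be the Coxeter group with generators $s_1,\dots,s_{n-1}$ in which $s_is_{i+1}$ has order $p_i$ and all other pairs commute. Put $W(i,j)=\langle s_{i+1},\dots,s_{j-1}\rangle$. For even $d$, let $S_d$ be the additive semigroup generated by the numbers $2d-d/2^a$, where $a\ge0$ and $2^a$ divides $d$. Thus
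\[
S_4=\langle4,6,7\rangle,\qquad S_6=\langle6,9\rangle,\qquad S_8=\langle8,12,14,15\rangle .
\]

\begin{theorem}\label{main}
Up to duality, the factorial functions of digon-free Eulerian triangular posets of rank $n\geq8$ are exactly the following. In cases (1)--(3), $B(i,j)=|W(i,j)|$ whenever $(i,j)\neq(0,n)$.
\begin{enumerate}
\item[(1)] The symbol is $3\cdots3$ and $B(0,n)=\alpha\, n!$. Here $\alpha=1$ if $n$ is even, and $\alpha$ is any positive integer if $n$ is odd.
\item[(2)] The symbol is $43\cdots3$ and $B(0,n)=2^{n-2}(n-2)!\,f$. Here $f=2(n-1)$ if $n$ is even, and $f$ is any element of $S_{n-1}$ if $n$ is odd.
\item[(3)] The symbol is $43\cdots34$, $n$ is odd, and $B(0,n)=2^{n-2}(n-2)!\,f$, where $f$ is any integer with $f\geq2^{n-2}$.
\item[(4)] The rank is $8$, the symbol is $343333$, $B(i,j)=(j-i)!$ for $i\geq2$, and the remaining values are
\[
\begin{array}{c|ccccccc}
j&2&3&4&5&6&7&8\\ \hline
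B(0,j)&2&6&48&864&6912&69120&414720\\
B(1,j)&1&2&8&48&384&3840&23040
\end{array}
\]
\end{enumerate}
\end{theorem}

Applying this to lower intervals of arbitrarily large even rank gives the answer in the infinite setting of~\cite{ER}.

\begin{corollary}
A locally finite digon-free Eulerian triangular poset with $\hz$ and an infinite chain has the factorial function of the infinite boolean algebra or of the infinite cubical poset. In particular, it is a Sheffer poset.
\end{corollary}

Our second result allows digons, covers all ranks, and describes the posets themselves. A poset is \emph{strongly connected} if the open interval $(x,y)$ is connected whenever $[x,y]$ has rank at least $3$. Stanley's \emph{product} $P*Q$ is obtained by placing all of $P-\{\ho\}$ below all of $Q-\{\hz\}$; see~\cite{St}.

Let $\mathcal T$ be a regular tessellation of a spherical, Euclidean or hyperbolic space whose cells and vertex figures are, combinatorially, regular convex polytopes. Let $H$ be a freely acting subgroup of finite index in its symmetry group, such that every closed cell embeds in $\mathcal T/H$. We call the face poset of $\mathcal T/H$, with $\hz$ and $\ho$ adjoined, a \emph{space form poset}.

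\begin{theorem}\label{connected}
A poset of rank at least $2$ is strongly connected, Eulerian and triangular if and only if it is a product $P_1*\cdots*P_r$ in which each factor is
\begin{enumerate}
\item[(1)] the face lattice of a regular convex polytope, or
\item[(2)] a space form poset whose underlying manifold has odd dimension at least $3$.
\end{enumerate}
\end{theorem}

McMullen~\cite{Mc} proved that combinatorially regular convex polytopes are isomorphic to regular ones. The link between locally spherical abstract polytopes and space forms is developed in \cite[Chapter~6]{MS}, and Hartley~\cite{Ha} studied Eulerian abstract polytopes. Theorem~\ref{connected} assumes neither a group of symmetries nor spherical intervals.

Our third result explains why some hypothesis is needed.

\begin{theorem}\label{universal}
Let $B=(B(i,j))_{0\le i<j\le m}$ be an array of positive integers with $B(i,i+1)=1$. There is an explicit array $B^\sharp$ of rank $4m-3$ with the following property. The triangular posets with factorial function $B$ are in bijection, up to isomorphism, with the Eulerian triangular posets with factorial function $B^\sharp$.
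\end{theorem}

Consequently, a list of all factorial functions in rank $13$ would determine the orders of all finite projective planes and decide the Hadamard conjecture (Corollary~\ref{designs}).

Section~\ref{background} collects the basic relations. Section~\ref{classical} treats the symbols of the three infinite families. Section~\ref{sporadic} examines all other symbols and proves Theorem~\ref{main}. Theorems~\ref{connected} and~\ref{universal} are proved in Sections~\ref{sec-connected} and~\ref{sec-universal}. Section~\ref{remarks} describes what remains open.

\section{Definitions and background}\label{background}

From now on posets are finite and graded, with $\hz$ and $\ho$. Unless stated otherwise, $P$ is Eulerian and triangular of rank $n$. An \emph{$(i,j)$-interval} is an interval whose endpoints have ranks $i$ and $j$. It is again Eulerian and triangular, with symbol $p_{i+1}\cdots p_{j-2}$. We write $B_n$ for the boolean lattice of rank $n$. The \emph{sum} of several posets of equal rank is obtained by identifying their minimal elements and their maximal elements. The sum of $\alpha$ copies of $P$ is denoted $\boxplus^\alpha P$.

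Set $B(i,i)=1$ and $b(i,j)=1/B(i,j)$. An $(i,j)$-interval contains $B(i,j)\,b(i,k)\,b(k,j)$ elements of rank $k$. Hence a triangular poset is Eulerian if and only if
\begin{equation}\label{euler}
\sum_{k=i}^{j}(-1)^k\,b(i,k)\,b(k,j)=0\qquad(i<j).
\end{equation}
Raising the top of an interval cannot decrease its number of atoms, and dually for coatoms. Thus, for $i<k<j$,
\begin{equation}\label{mono}
\frac{B(i,j)}{B(i+1,j)}\geq\frac{B(i,k)}{B(i+1,k)},\qquad
\frac{B(i,j)}{B(i,j-1)}\geq\frac{B(k,j)}{B(k,j-1)} .
\end{equation}

For even $n\geq4$ we write \eqref{euler} as
\begin{equation}\label{R}
R:=b(0,n-1)+b(1,n)-2b(0,n)=\sum_{k=2}^{n-2}(-1)^k\,b(0,k)\,b(k,n).
\end{equation}
Since $P$ has at least two atoms and two coatoms, $R>0$. Put $K=1/R$, $X=B(0,n-1)$ and $Y=B(1,n)$. Then $(X-K)(Y-K)=K^2-2KXY\,b(0,n)$, and \eqref{mono} gives
\begin{equation}\label{window}
K^2-2K\,B(1,n-1)\ \leq\ (X-K)(Y-K)\ <\ K^2 .
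\end{equation}
For $n=4$ and symbol $pq$, relation \eqref{R} reads
\begin{equation}\label{four}
b(0,4)=\frac1{4p}+\frac1{4q}-\frac18 .
\end{equation}
So the digon-free symbols of rank $4$ are $33$, $43$, $53$ and their reverses, with $B(0,4)=24$, $48$, $120$, respectively.

We use three known results.

\begin{lemma}[see \cite{ER}]\label{odd}
A poset of odd rank whose proper intervals are Eulerian is Eulerian.
\end{lemma}

\begin{lemma}[Stanley; see {\cite[Lemma~8]{Gr}}]\label{stanley}
A poset of rank at least $3$ is boolean if its intervals of rank $3$ are boolean and $(x,y)$ is connected whenever $[x,y]$ has rank at least $4$.
\end{lemma}

\begin{theorem}[Kiermaier and Kurz \cite{KK}]\label{codes}
Let $\mathcal C$ be a binary linear code with no identically zero coordinate. Suppose that all its weights are divisible by $\Delta$ and that it is spanned by words of weight $\Delta$. Then $\mathcal C$ is a direct sum of simplex codes, first-order Reed--Muller codes and even-weight codes, in each of which the coordinates are repeated equally often so that the minimum weight is $\Delta$.
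\end{theorem}

The three kinds of summands have lengths $(2-2^{-a})\Delta$ with $a\ge0$, $2\Delta$, and $m\Delta/2$ with $m\geq2$, respectively.

\section{The symbols $3\cdots3$, $43\cdots3$ and $43\cdots34$}\label{classical}

We first construct the posets needed in odd rank. Recall that the cubical lattice has $B(0,k)=2^{k-1}(k-1)!$, and $B(i,j)=(j-i)!$ for $i\geq1$.

\begin{example}\label{simplexcode}
Let $d\geq4$ be even, let $2^a$ divide $d$, and put $k=a+1$. Let $\Lambda$ consist of $d/2^a$ labelled copies of each nonzero linear form on $\mathbb F_2^k$. For $x\neq0$, the set $\Lambda_x=\{\lambda\in\Lambda:\lambda(x)=1\}$ has $d$ elements and linear rank $k$.

Consider the pairs $(S,w)$ in which $S$ is a subset of some $\Lambda_x$ and $w$ is a binary word of length $|S|-\operatorname{rank}S$. This length is monotone in $S$. Declare $(S,w)\leq(S',w')$ if $S\supseteq S'$ and $w'$ is a prefix of $w$, and adjoin $\hz$.

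The interval above $(S,w)$ is boolean of rank $|S|$, and the atoms are the pairs $(\Lambda_x,w)$. For $S\neq\emptyset$ the number of atoms below $(S,w)$ is
\[
2^{k-\operatorname{rank}S}\cdot2^{(d-k)-(|S|-\operatorname{rank}S)}=2^{d-|S|}.
\]
So the poset is triangular of rank $d+1$, with cubical values on all proper intervals. It is Eulerian by \eqref{euler} and Lemma~\ref{odd}, and it has $|\Lambda|=2d-d/2^a$ coatoms.
\end{example}

\begin{example}\label{torus}
Let $m\geq3$ be odd and let $f\geq2^m$. Let $L\subset\mathbb Z^m$ be the kernel of $x\mapsto\sum_i2^{i-1}x_i \bmod f$. It contains no nonzero vector with entries in $\{-1,0,1\}$. Hence the torus $\mathbb R^m/L$ is tiled by $f$ embedded unit cubes. The proper intervals of its face poset are those of the cubical tiling. By Lemma~\ref{odd} this poset is Eulerian and triangular, of rank $m+2$ and symbol $43\cdots34$.
\end{example}

Lemmas~\ref{boolean} and~\ref{cube} below are due to Bidkhori~\cite{Bi}, building on~\cite{ER}. We include short proofs.

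\begin{lemma}\label{boolean}
If $n\geq3$ and $P$ has symbol $3\cdots3$, then $P=\boxplus^\alpha B_n$ for some $\alpha$. If $n$ is even, then $\alpha=1$.
\end{lemma}

\begin{proof}
The case $n=3$ is clear, and we use induction. If $n$ is odd, all proper intervals are boolean. Let $n$ be even, and write the $(0,n-1)$- and $(1,n)$-intervals as $\boxplus^{\alpha_1}B_{n-1}$ and $\boxplus^{\alpha_2}B_{n-1}$. The sum in \eqref{R} has the same value as for $B_n$. Hence $1/\alpha_1+1/\alpha_2>2-2/n\geq3/2$, so $\alpha_1=\alpha_2=1$ and $B(0,n)=n!$. In both cases we finish by applying Lemma~\ref{stanley} to each component of $P-\{\hz,\ho\}$.
\end{proof}

\begin{lemma}\label{top}
Let $P$ have odd rank $d+1\geq5$, and suppose that $B$ takes the cubical values on all proper intervals. Then the number $f$ of coatoms lies in $S_d$. Every element of $S_d$ occurs.
\end{lemma}

\begin{proof}
By Lemma~\ref{boolean}, $[x,\ho]=B_d$ for each atom $x$. Let $S$ be a set of $j\geq1$ coatoms, and let $x$ be an atom below all of them. Then $x$ lies below exactly one common lower bound of $S$ of rank $d+1-j$. An element of that rank has $2^{d-j}$ atoms. So the number of atoms below all members of $S$ is a multiple of $2^{d-j}$, and it is zero if $j>d$.

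Regard the atom sets of the coatoms as binary words of weight $\Delta=2^{d-1}$. The sum of a family $T$ of these words has weight
\[
\sum_{\emptyset\neq S\subseteq T}(-2)^{|S|-1}\Big|\bigcap S\Big|,
\]
which is divisible by $\Delta$. Thus Theorem~\ref{codes} applies to their span. Each coatom has minimum weight, so it lies in a single summand. Each atom is below $d$ coatoms, so a summand of length $\ell$ accounts for $d\ell/\Delta$ coatoms. This integer is $2d-d/2^a$, $2d$, or $md/2$ with $m\geq2$. Since $S_d$ contains $d$ and $3d/2$, all these integers lie in $S_d$.

Conversely, sums of the posets in Example~\ref{simplexcode} realize every element of $S_d$.
\end{proof}

\begin{lemma}\label{cube}
If $P$ has even rank and symbol $43\cdots3$, then it has the factorial function of the cubical lattice.
\end{lemma}

\begin{proof}
Rank $4$ is covered by \eqref{four}. Let $n=d+2$ with $d\geq4$, and put $D=2^{d-1}(d-1)!$. By induction and Lemmas~\ref{boolean} and~\ref{top}, we may write
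\[
B(0,d+1)=Df,\qquad B(0,n)=Dfc,\qquad B(1,n)=\alpha(d+1)!
\]
with $f\in S_d$, and all other values are cubical. The cube has $f=2d$, $c=2d+2$ and $\alpha=1$. Comparing \eqref{R} for $P$ and for the cube gives
\[
\frac1f\Big(1-\frac2c\Big)=\frac{1}{2(d+1)}\Big(1+\Big(1-\frac1\alpha\Big)\frac{2^d}{d}\Big).
\]
If $\alpha\geq2$, the right side is at least $3/(2d+2)>1/d$, contradicting $f\geq d$. Hence $\alpha=1$ and $f=(2d+2)(1-2/c)<2d+2$. Since $2d+1\notin S_d$, we have $f\leq2d$.

Suppose that $f<2d$. A coatom $y$ of $P$ has $2^{d-1}f/d<2^d$ atoms, and it covers $f$ elements with $2^{d-1}$ atoms each. Any two of these elements therefore share an atom $x$. Since $[x,\ho]$ is boolean, $y$ is the only coatom that covers both. Each of them is covered by one further coatom, so $c\geq f+1$. Then
\[
f=(2d+2)\Big(1-\frac2c\Big)\geq(f+3)\,\frac{f-1}{f+1},
\]
which gives $f\leq3$, a contradiction. Thus $f=2d$ and $c=2d+2$.
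\end{proof}

\begin{lemma}\label{affine}
The symbol $43\cdots34$ does not occur in even rank $n\geq8$.
\end{lemma}

\begin{proof}
Put $d=n-2$ and $D=2^{d-1}(d-1)!$. By Lemmas~\ref{top} and~\ref{cube} and their duals, $X=Df_1$ and $Y=Df_2$ with $f_1,f_2\in S_d$. Moreover $B(1,n-1)=d!$, and
\[
R=\sum_{k=2}^{d}\frac{(-1)^k}{2^d\,(k-1)!\,(d+1-k)!}=\frac{2}{2^d\,d!}=\frac1{dD}.
\]
So \eqref{window} becomes
\[
d^2-d^2\,2^{2-d}\leq(f_1-d)(f_2-d)<d^2 .
\]
For $d\geq10$ this range contains no integer. For $d=8$ the product is $63$, so the smaller $f_i$ is $9$, $11$ or $15$, and in the last case the other one is $17$. None of $9$, $11$, $17$ lies in $S_8$. For $d=6$ the product is $34$ or $35$, whereas all elements of $S_6$ are divisible by $3$.
\end{proof}

\section{Digon-free Eulerian triangular posets}\label{sporadic}

In this section $P$ is digon-free. We construct the sporadic poset, examine ranks $6$ and $8$, and deduce Theorem~\ref{main}.

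For a set $I$ of consecutive ranks, the operator $D_I^N$ of~\cite{BH} replaces the part of a poset with ranks in $I$ by $N$ mutually incomparable copies. Each copy is related to the other elements as the original was. The operator preserves triangularity. It multiplies $B(i,j)$ by $N$ if $I\subseteq[i+1,j-1]$, and leaves $B(i,j)$ unchanged otherwise.

\begin{example}\label{eight}
Apply the operators
\[
D^2_{[2,3]},\quad D^2_{[2,4]},\quad D^2_{[2,5]},\quad D^2_{[2,6]},\quad D^2_{[1,3]},\quad D^3_{[1,4]}
\]
to $B_3*B_6$. The result has the factorial function in Theorem~\ref{main}(4). By Lemma~\ref{odd}, it is Eulerian provided that Euler's relation holds for its intervals of even rank.

Intervals starting at rank at least $2$ have boolean values. The $(1,j)$-intervals with $j\leq7$ have cubical values. Also $B(0,2)=2$, and $B(0,4)=48$ agrees with \eqref{four}. For the $(0,6)$- and $(0,8)$-intervals, the alternating sums of the sizes of the proper ranks are
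\[
18-144+192-72+8=2,\qquad 18-288+576-360+80-30+6=2,
\]
as required.
\end{example}

\subsection{Rank $6$}

\begin{lemma}\label{six}
If $n=6$, then up to duality $P$ is described by a row of the following table. Here $f,f',u$ are positive integers.
\[
\begin{array}{c|c|c|c|l}
\text{symbol}&1/R&B(0,5)&B(1,6)&\text{conditions}\\ \hline
3333&72&120&120&\\
4333&96&384&120&\\
3433&288&48u&48f&24\leq(u-6)(f-6)<36,\quad f>6\\
4334&192&48f&48f'&12\leq(f-4)(f'-4)<16\\
4335&480&48f&120f'&36\leq(f-10)(f'-4)<40,\quad f>10
\end{array}
\]
\end{lemma}

\begin{proof}
Let the symbol be $pqrs$. By \eqref{four}, its entries are at most $5$, and one of any two adjacent entries is $3$. Equations \eqref{R} and \eqref{four} give
\[
8R=\frac1p+\frac1q+\frac1r+\frac1s-1-\frac2{ps}.
\]
If $q\geq4$, then $8R=1/q+1/(3s)-1/3$, which is positive only for $3433$. The case $r\geq4$ is dual. If $q=r=3$, the condition $R>0$ excludes $5335$.

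For $5333$ we have $K=120$, $Y=120\alpha$ by Lemma~\ref{boolean}, and $X\geq480$ by \eqref{mono}. So $(X-K)(Y-K)$ is either $0$ or at least $3K^2$, contradicting \eqref{window}.

The first two rows follow from Lemmas~\ref{boolean} and~\ref{cube}. In the other rows, $f$, $f'$ and $u$ count atoms or coatoms of intervals, and the displayed ranges are \eqref{window}. Finally, \eqref{mono} gives $u\geq6$ in the third row and $f'\geq4$ in the fifth. This yields the lower bounds on $f$.
\end{proof}

\subsection{Rank $8$}

\begin{lemma}\label{rankeight}
Suppose that $n=8$ and that one of $p_2,\dots,p_5$ differs from $3$. Then $P$ or its dual has the factorial function in Theorem~\ref{main}(4).
\end{lemma}

\begin{proof}
By Lemma~\ref{six} and duality, we may assume that $p_2=4$ or $p_3=4$. Applying that lemma to each block of four consecutive entries leaves the symbols
\[
33433x\ \ (x=3,4,5),\qquad343343,\qquad343334,\qquad343333 .
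\]
Put $y=b(0,6)$ and $z=b(2,8)$. Relation \eqref{R} says that
\begin{equation}\label{Reight}
R=b(0,7)+b(1,8)-2b(0,8)=\frac{y+z}2-\rho,
\end{equation}
where
\[
\rho=\frac{b(0,5)}{2p_6}+\frac{b(3,8)}{2p_1}-b(0,4)\,b(4,8).
\]
In each case we also use \eqref{R} for intervals of rank $6$, with the values from Lemma~\ref{six}.

\medskip
\noindent(i) \emph{Symbol $33433x$.} For $x=3,4,5$ we have $B(4,8)=24,48,120$. In all three cases the value of $R$ for the symbol $433x$ is $b(4,8)/4$. The $(2,8)$-interval therefore gives
\[
b(3,8)-\tfrac14\,b(4,8)=2z-b(2,7).
\]
The $(0,6)$- and $(1,7)$-intervals have the same value of $R$, so
\[
b(0,5)-b(2,7)=2y-2b(1,7)<2y .
\]
Hence $\rho\leq\frac16\big(b(0,5)+2z-b(2,7)\big)<(y+z)/3$, and \eqref{Reight} yields $R>(y+z)/6$.

On the other hand, a $(2,7)$-interval has more than $6$ coatoms, by the third row of Lemma~\ref{six}. A $(1,5)$-interval has $6$ atoms. So \eqref{mono} gives $b(0,7)<y/6$ and $b(1,8)\leq z/6$, a contradiction.

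\medskip
\noindent(ii) \emph{Symbol $343343$.} The $(1,7)$-interval gives $b(1,6)+b(2,7)>1/192$. Adding the relations for the $(0,6)$- and $(2,8)$-intervals, we obtain
\[
b(0,5)+b(3,8)<2(y+z)+\frac1{144}-\frac1{192}=2(y+z)+\frac1{576}.
\]
Since $b(0,4)b(4,8)=1/2304$, we again have $\rho<(y+z)/3$ and $R>(y+z)/6$. But a $(3,7)$-interval has $8$ coatoms and a $(1,5)$-interval has $8$ atoms. So \eqref{mono} gives $R<(y+z)/8$, a contradiction.

\medskip
In the two remaining cases the $(1,7)$-interval has cubical values, with $32$ atoms and $10$ coatoms. Therefore
\[
b(0,7)\leq\frac y{10},\qquad b(1,8)\leq\frac z{32},\qquad b(0,5)=2y+\frac1{288}-\frac1{384}=2y+\frac1{1152}.
\]

\noindent(iii) \emph{Symbol $343334$.} Here $z=1/3840$ and $b(3,8)=1/384$, so \eqref{Reight} gives $R=y/4+1/46080$. This exceeds $y/10+z/32$, a contradiction.

\medskip
\noindent(iv) \emph{Symbol $343333$.} Here $z=1/720$ and $b(3,8)=1/120$, so $R=y/6+1/34560$. It follows that $B(1,8)<34560=9\cdot3840$. By Lemma~\ref{top}, $B(1,8)/3840\in S_6$. Thus $B(1,8)=23040$ and
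\begin{equation}\label{last}
b(0,7)-2b(0,8)=\frac y6-\frac1{69120}.
\end{equation}
The left side is positive, so $y>1/11520$ and $b(0,5)>1/960$. Writing $B(0,5)=48u$, we get $u<20$. Lemma~\ref{six} with $f=8$ gives $u\geq18$. For $u=19$ we would have $B(0,6)=43776/5$, which is not an integer. Hence $u=18$ and $B(0,6)=6912$.

Write $B(0,7)=6912c$ and $B(0,8)=6912cc'$. Then \eqref{last} becomes $(1-2/c')/c=1/15$, so $10\leq c<15$. A $(0,7)$-interval has $6912c/3840=9c/5$ atoms. This forces $c=10$, and then $c'=6$.
\end{proof}

\subsection{All ranks $n\geq8$}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $p_t\neq3$ for some $2\leq t\leq n-3$. If $n=8$, Lemma~\ref{rankeight} gives case (4).

We show that $n\geq9$ is impossible. If $3\leq t\leq n-4$, then $p_t$ is the third or fourth entry of the symbol of some interval of rank $8$. This contradicts Lemma~\ref{rankeight}. By duality we may therefore take $t=2$. Then the symbol begins with $343333$, and $B(1,8)=23040$. By Lemma~\ref{six}, the $(1,9)$-intervals have symbol $433333$ or $433334$. The first forces $B(1,8)=46080$ by Lemma~\ref{cube}, and the second is excluded by Lemma~\ref{affine}.

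Now suppose that $p_2=\cdots=p_{n-3}=3$. Lemma~\ref{six} shows that $p_1,p_{n-2}\in\{3,4\}$. For even $n$, the assertion follows from Lemmas~\ref{boolean}, \ref{cube} and~\ref{affine}. For odd $n$, Lemmas~\ref{boolean} and~\ref{cube} apply to the two kinds of intervals of rank $n-1$, and they determine every value except $B(0,n)$. That value is restricted as stated by Lemma~\ref{boolean} in case (1) and by Lemma~\ref{top} in case (2). In case (3) it is restricted by \eqref{mono}, because a $(1,n)$-interval has $2^{n-2}$ coatoms.

Conversely, the listed functions are realized by boolean lattices and their sums, by cubical lattices, by Lemma~\ref{top}, and by Examples~\ref{torus} and~\ref{eight}.
\end{proof}

\section{Strongly connected Eulerian triangular posets}\label{sec-connected}

Let $P$ be strongly connected. Let $s_i$ act on maximal chains by replacing the element of rank $i$ with the only other possible one. Each interval of rank $3$ is now a single polygon, so this defines an action of $W$.

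Strong connectivity implies that $W(i,j)$ is transitive on the maximal chains of each $(i,j)$-interval \cite[Proposition~2A1]{MS}. In particular,
\begin{equation}\label{divides}
B(i,j)\ \text{ divides }\ |W(i,j)|\quad\text{whenever $W(i,j)$ is finite.}
\end{equation}
The elements of rank $k$ correspond to the orbits of $W_k=W(0,k)\times W(k,n)$ on maximal chains. Two elements are comparable exactly when their orbits meet. Thus $P$ is the quotient of the poset of cosets of the groups $W_k$ by the stabilizer $H$ of a maximal chain. If $B(0,n)=|W|$ and all $p_i\geq3$, then $H$ is trivial, and $P$ is the face lattice of the regular convex polytope with symmetry group $W$.

\begin{lemma}\label{evenconnected}
A strongly connected, digon-free Eulerian triangular poset of even rank is the face lattice of a regular convex polytope.
\end{lemma}

\begin{proof}
We show that $B(0,n)=|W|$. This is clear for $n=2$, and it follows from \eqref{four} for $n=4$.

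Let $n\geq6$, and consider an interval of rank $6$. The Coxeter groups with symbols $433$ and $343$ have orders $384$ and $1152$. So \eqref{divides} rules out the last three rows of Lemma~\ref{six}, as follows.
\begin{itemize}
\item For $3433$, we have $f\mid8$ and $f>6$. Thus $18\leq u\leq23$, although $u\mid24$.
\item For $4334$, both $f$ and $f'$ divide $8$, and they are at least $4$ by \eqref{mono}. Thus $(f-4)(f'-4)$ is $0$ or $16$.
\item For $4335$, we would have $f\mid8$ and $f>10$.
\end{itemize}
Together with Lemma~\ref{affine}, this shows that the symbol of $P$ is $3\cdots3$ or $43\cdots3$ up to duality. Now apply Lemmas~\ref{boolean} and~\ref{cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
Let $P$ be strongly connected, Eulerian and triangular. Suppose that $p_i=2$. Then $W=W(0,i+1)\times W(i,n)$. Take any $x$ of rank $i$ and any $y$ of rank $i+1$. Some element $w_1w_2$, with $w_1\in W(0,i+1)$ and $w_2\in W(i,n)$, sends a maximal chain $\Phi\ni x$ to a maximal chain $\Psi\ni y$. The chain $w_2\Phi=w_1^{-1}\Psi$ contains both $x$ and $y$, so $x<y$. Hence $P=[\hz,y]*[x,\ho]$. By induction on the rank, we may assume that $P$ is digon-free.

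Even rank is covered by Lemma~\ref{evenconnected}, and in rank $3$ we have a polygon. Let $n\geq5$ be odd. By Lemma~\ref{evenconnected}, the groups $W(0,n-1)$ and $W(1,n)$ are finite and act freely on maximal chains. The same then holds for each $W_k$, because its two factors change disjoint parts of a chain.

So $W$ is irreducible and all its proper parabolic subgroups are finite. By Lann\'er's theorem \cite[Section~6.9]{Da}, it is generated by the reflections in the walls of a compact spherical, Euclidean or hyperbolic simplex of dimension $n-2$. Its diagram is a path, so the cosets of the groups $W_k$ are the faces of a regular tessellation $\mathcal T$.

Every point stabilizer lies in a conjugate of some $W_k$, and $H$ meets these conjugates trivially. Hence $H$ acts freely, and $P$ is the face poset of $\mathcal T/H$. The face lattice of a maximal cell of $\mathcal T$ maps onto a $(0,n-1)$-interval of $P$, which has the same size. So no two faces of a cell are identified, and closed cells embed.

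Conversely, the proper intervals of a space form poset are intervals of $\mathcal T$, and the underlying manifold is connected. So the poset is triangular and strongly connected. In odd dimension it has odd rank, and it is Eulerian by Lemma~\ref{odd}. Face lattices of regular polytopes also have all three properties. Products of Eulerian posets are Eulerian~\cite{St}. Products also preserve triangularity and strong connectivity, since an interval of $P*Q$ is an interval of one factor or a product of two such intervals.
\end{proof}

\section{Universality}\label{sec-universal}

Let $E=B_5-\{\hz,\ho\}$, viewed as a family of subsets of a $5$-set. For a poset $Q$ of rank $m$, form $Q^\sharp$ by replacing each element other than $\hz$ and $\ho$ with a copy of $E$. Thus $(q,e)<(q',e')$ if $q<q'$, or if $q=q'$ and $e\subsetneq e'$. This construction is related to the use of even interval systems in~\cite{BH}. We use $B_5$ because it can be recognized from chain counts alone.

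Write ranks $0\leq i<j\leq4m-3$ as $i=4(t-1)+a$ and $j=4(t'-1)+a'$, with $1\leq a,a'\leq4$. We say that rank $i$ lies in \emph{layer} $t$. Layers $0$ and $m$ consist of $\hz$ and $\ho$ alone. Define
\[
B^\sharp(i,j)=
\begin{cases}
(a'-a)!&\text{if }t=t',\\
(5-a)!\;120^{\,t'-t-1}\;a'!\;B(t,t')&\text{if }t<t'.
\end{cases}
\]

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $Q$ be triangular with factorial function $B$. Counting chains shows that $Q^\sharp$ is triangular with factorial function $B^\sharp$.

An interval within one layer is boolean. In any other interval, consider the sum of $(-1)^{\text{rank}}$. Each full copy of $E$ contributes $-5+10-10+5=0$. The lowest layer contributes $1$ and the highest contributes $-1$. Hence $Q^\sharp$ is Eulerian.

Conversely, let $P$ be Eulerian and triangular with factorial function $B^\sharp$, and put $n=4m-3$. The number of elements of rank $j$ above a given element of rank $i$ is
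\[
\frac{B^\sharp(i,n)}{B^\sharp(i,j)\,B^\sharp(j,n)}.
\]
For $t<t'$ this does not depend on $a$. So if $x<x'$ lie in the same layer, then every element of a higher layer that is above $x$ is also above $x'$. The dual statement holds as well. Therefore comparability between different layers depends only on the connected components of the layers. These components form a graded poset $Q$ of rank $m$.

Let $C$ be a component of layer $t$, where $0<t<m$. Choose $x$ of rank $4t-4$ below $C$ and $y$ of rank $4t+1$ above $C$. Then $C$ is a component of $(x,y)$, and $[x,y]$ has symbol $333$. By Lemma~\ref{boolean}, $C\cong E$. Thus $P\cong Q^\sharp$, and counting chains shows that $Q$ is triangular with factorial function $B$. The two constructions are mutually inverse.
\end{proof}

Recall that a $2$-$(v,k,\lambda)$ design is a family of $k$-subsets of a $v$-set, possibly with repetitions, in which every pair of points lies in exactly $\lambda$ members.

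\begin{corollary}\label{designs}
Let $2\leq k<v$ and $\lambda\geq1$, and suppose that $r=\lambda(v-1)/(k-1)$ is an integer. Define an array of rank $4$ by $B(i,i+1)=1$ and
\begin{gather*}
B(0,2)=k,\qquad B(1,3)=r-\lambda,\qquad B(2,4)=v-k,\\
B(0,3)=B(1,4)=(v-1)(r-\lambda),\qquad B(0,4)=v(v-1)(r-\lambda).
\end{gather*}
Then $B^\sharp$ is the factorial function of an Eulerian triangular poset of rank $13$ if and only if a $2$-$(v,k,\lambda)$ design exists.
\end{corollary}

\begin{proof}
By Theorem~\ref{universal}, it suffices to decide when $B$ is the factorial function of a triangular poset. Given a design, place the points in rank $1$, the blocks in rank $2$, and the complements of points in rank $3$. Order elements of different ranks by inclusion, and adjoin $\hz$ and $\ho$. This poset has factorial function $B$.

Conversely, a poset with factorial function $B$ has $v$ atoms and $v$ coatoms. Each atom $p$ is below every coatom except one, say $\bar p$, and $p\mapsto\bar p$ is a bijection. An element of rank $2$ is above $k$ atoms, which we take as its block. It is below $v-k$ coatoms, and these must be the $\bar q$ with $q$ outside the block.

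Each atom lies in $B(1,4)/B(2,4)=r$ blocks. For $p\neq q$, exactly $B(1,3)=r-\lambda$ blocks contain $p$ and avoid $q$. Hence exactly $\lambda$ blocks contain both.
\end{proof}

Projective planes of order $q$ correspond to the parameters $(q^2+q+1,q+1,1)$. Hadamard matrices of order $4t\geq8$ correspond to $(4t-1,2t-1,t-1)$.

\section{Conclusions and remarks}\label{remarks}

The symbol of $Q^\sharp$ is $3332\,3332\cdots333$. So digons at every fourth level already make the classification problem universal. By contrast, Theorem~\ref{main} applies to every digon-free interval of rank at least $8$ in an arbitrary Eulerian triangular poset.

We have not classified the digon-free posets of ranks $5$, $6$ and $7$ that fail to be strongly connected. Two questions remain there.
\begin{itemize}
\item In rank $6$, Lemma~\ref{six} leaves finitely many candidates. Which of them occur? The $(0,6)$-intervals of Example~\ref{eight} realize the symbol $3433$ with $u=18$ and $f=8$.
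\item In ranks $5$ and $7$, fix the values of $B$ on proper intervals. By Lemma~\ref{odd}, the attainable values of $B(0,n)$ are closed under addition. What are they, in particular for the hyperbolic symbols $353$, $435$ and $535$?
\end{itemize}

\end{document}
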